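\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bbm}{\boldsymbol{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Rigorous Study of Supersymmetry Breaking of TAP Metastable States in $p$-body Ising Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The annealed complexity of the Thouless-Anderson-Palmer equation is analyzed rigorously for fully connected $p$-body Ising spin glasses, for every $p\ge3$ and every temperature below the dynamical one. The solutions counted are those that satisfy the generalized Plefka condition. Crisanti, Leuzzi and Rizzo predicted a breaking of the Becchi-Rouet-Stora-Tyutin (BRST) supersymmetry at a critical free energy $f_c$, and Tonosaki, Takeda and Kabashima found qualitative numerical support for $p=3$. We prove that this transition occurs. The supersymmetric solution is the global maximizer of the counting problem up to $f_c$, and the Bray-Moore solution replaces it immediately above. The transition is of third order, and its critical amplitudes are obtained explicitly. Minima exponentially outnumber saddles below $f_c$, whereas the two have equal complexities just above it.
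\end{abstract}

\maketitle

\section{Introduction}

In the Thouless-Anderson-Palmer (TAP) description of a mean field spin glass \cite{TAP}, the metastable states of a given sample are stationary points of a free energy that depends on the local magnetizations. At low temperatures they are exponentially numerous, and the growth rate of their number is called the complexity. Its annealed value was first calculated by Bray and Moore (BM) for two-body interactions \cite{BM}, and later by Rieger for $p$-body interactions \cite{Rieger}.

The saddle point equations of this calculation have two kinds of solutions. One respects a Becchi-Rouet-Stora-Tyutin (BRST) supersymmetry (SUSY) and reproduces the one-step replica symmetry breaking (1RSB) result \cite{CGPM}. The other is the BM solution, which breaks the symmetry and has an isolated zero mode in the Hessian \cite{ABM,PR}. For $p\ge3$, Crisanti, Leuzzi and Rizzo \cite{CLR} found that the two solutions cross at the free energy $f_c$ where the 1RSB states become unstable \cite{MRT}. They selected the SUSY solution below $f_c$ and the BM solution above it by a local stability criterion. Tonosaki, Takeda and Kabashima \cite{TTK} tested this prediction for $p=3$ and $T=0.5$ on systems of up to $50$ spins. They observed the expected shapes of two order parameters, but could not resolve the difference between the two complexities. They also left open whether minima and saddles come in pairs for $p\ge3$.

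Several parts of the theory have since been made rigorous. Fan, Mei and Montanari bounded the TAP complexity of a two-body model by the Kac-Rice formula \cite{FMM}, and Belius, Concetti and Genovese evaluated the BM determinant \cite{BCG}. For models with convex covariance, Boursier obtained the SUSY expression as a lower bound on the annealed complexity \cite{Bou1}. She then identified it as the exponent of the probability that an atypically deep state exists, and gave spherical examples in which the annealed complexity is strictly larger \cite{Bou2}. Zhou determined the equilibrium phase diagram for all $p\ge3$ \cite{Zhou}. To our knowledge, the predicted transition has not been proved for any $p$. The difficulty is that the counting problem is a nonconcave maximization whose second variation degenerates at $f_c$.

Here we solve this maximization globally for the solutions that satisfy the generalized Plefka condition of Chen, Panchenko and Subag \cite{CPS}. There are two main ingredients. The first is a pair of exact identities for the isolated eigenvalue, which rule out competitors of large self-overlap. The second is a comparison along the stochastic localization flow \cite{Eldan}, which rules out those of small self-overlap.

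Section II introduces the model and states the result. Section III gives the proof and a comparison with the numerical data of Ref.~\cite{TTK}. Section IV is a summary.

\section{TAP Complexity and Main Result}

\subsection{Model and TAP equation}

The Hamiltonian is $H=-\sum_{i_1<\dots<i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p}$, where $S_i=\pm1$ and the couplings are independent centered Gaussians of variance $p!/(2N^{p-1})$. We put $n=p-1\ge2$, $\kappa=n/p$, $\xi(q)=\beta^2q^p/2$ and
\[
v=\xi'(q),\qquad w=\xi''(q)=\frac{nv}{q},\qquad C(q)=\frac{\xi(1)-\xi(q)-(1-q)v}{2}.
\]
For a local field $h$ we write $m=\tanh h$ and $\chi=1-m^2$. Brackets $\av{\cdot}$ denote the average over a law $\nu$ of $h$, and $q=\av{m^2}$ unless stated otherwise. A vector $\bbm\in(-1,1)^N$ is assigned the empirical law of its fields. With $U(\bbm)=-\beta H(\bbm)$, the TAP free energy and the TAP equation are
\begin{align}
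\beta F_{\rm TAP}(\bbm)&=-U(\bbm)-N\av{\ln2\cosh h-hm}-NC(q),\\
\partial_iU&=h_i+bm_i,\qquad b=(1-q)w. \label{tap}
\end{align}
Plefka's parameter \cite{Plefka,CLR} is $x_P=w\Lambda$, where $\Lambda=1/w-\av{\chi^2}$.

Not every solution of Eq.~(\ref{tap}) describes a state. Let $\nu_r$ be the law at time $r$ of the diffusion
\begin{equation}
dh=\tanh h\,dr+dB_r \label{flow}
\end{equation}
started from $\nu$. Explicitly, $\nu_r/\cosh=e^{-r/2}\gamma_r*(\nu/\cosh)$, where $\gamma_r$ is the centered Gaussian density of variance $r$. Define $q_r$ by $\xi'(q_r)=v+r$, and put $e(r)=q_r-\av{m^2}_{\nu_r}$. We call $\nu$ \emph{stable} if
\begin{equation}
\int_0^re(s)\,ds\ge0\qquad\text{for }0\le r\le\xi'(1)-v. \label{stable}
\end{equation}
This is the generalized Plefka condition. It holds exactly when the band of configurations around $\bbm$ is replica symmetric, and the Onsager term $C(q)$ is then correct (Ref.~\cite{CPS}, Proposition 13). We use this fact only as motivation. By It\^o's formula,
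\[
e(0)=0,\qquad e'(r)=1/\xi''(q_r)-\av{\chi^2}_{\nu_r},
\]
so stability implies $x_P\ge0$. Section \ref{comparison} shows that $x_P\ge0$ alone admits spurious solutions. We call $\nu$ \emph{strictly stable} if $e'>0$ throughout. In the weak topology, stability is a closed condition and strict stability is an open one.

Let ${\cal N}_\eta(f)$ be the number of stable solutions with $|F_{\rm TAP}/N-f|<\eta$ and $q\ge q_{\min}$. The constant $q_{\min}>0$ removes the paramagnet. The annealed complexity is
\[
\Sigma(f)=\lim_{\eta\to0}\lim_{N\to\infty}\frac1N\ln\overline{{\cal N}_\eta(f)},
\]
where the bar is the disorder average. Statements about $\Sigma$ hold for both the upper and the lower limit in $N$. A law \emph{dominates} at $f$ if the solutions outside any neighborhood of it have a strictly smaller complexity.

\subsection{BRST SUSY and BM solutions}

Define $y=y(\nu)$ by $\av{hm}=v(1-q+yq)$, and put
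\begin{equation}
S(\nu)=-\KL(\nu\|\gamma_v)+\tfrac12\kappa qvy^2,\qquad
\phi(\nu)=\av{\ln2\cosh h}+C(q)-\kappa qvy,
\end{equation}
where $\KL$ is the relative entropy. Euler's identity $\bbm\cdot\nabla U=pU$ gives $-\beta F_{\rm TAP}/N=\phi$ at every solution. We shall see that $S$ is the entropy of the solutions with law $\nu$.

For a parameter $x$, we have $S+x\phi=\max_tK(\nu,\av{m^2},t)$ with
\begin{align}
K(\nu,q,t)={}&-\KL(\nu\|\gamma_v)+x\av{\ln2\cosh h}+t\left[\av{hm}-v+(1-x)qv\right]\nonumber\\
&-\frac{t^2qv}{2\kappa}+xC(q)-\frac{\kappa x^2qv}{2}. \label{K}
\end{align}
The maximum is attained at $t=\kappa(y-x)$. In $K$, the overlap $q$ is an independent variable and $v=\xi'(q)$.

Let $\Phi(q,t)$ be the maximum of $K$ over laws with $\av{m^2}=q$. It is attained only at
\begin{equation}
\nu_{q,t}(h)\propto\gamma_v(h)\cosh^x\!h\;\exp\left(thm+\tfrac12\ell m^2\right), \label{family}
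\end{equation}
where $\ell=\ell(q,t)$ is fixed by the constraint. For any $\nu$,
\begin{equation}
K(\nu,q,t)=\Phi(q,t)-\KL(\nu\|\nu_{q,t})-\tfrac12\ell\left(\av{m^2}-q\right). \label{gibbs}
\end{equation}

The function $\Phi+x\beta f$ is the $B=0$ action of Refs.~\cite{CLR,TTK}, whose variables are $u=-x$, $\Delta=v(t+\kappa x)$ and $\lambda=\ell/2+\Delta^2/(2v)$. The BRST identities become $t=\ell=0$. A stationary point of $\Phi$ is called a \emph{BRST solution} if $t=\ell=0$, and a \emph{BM solution} otherwise.

\subsection{Main result}

Let $\beta_d$ be the dynamical inverse temperature, the least $\beta$ at which there is a BRST solution with $x=1$ and $q>0$. For $\beta>\beta_d$, we show in Sec.~\ref{branch} that the BRST solutions with $x\le1$ and $\Lambda\ge0$ form a single branch $\nu^x$, $x_c\le x\le1$. Here $0<x_c<1$, and $\Lambda$ vanishes only at $x_c$. The branch continues analytically to slightly smaller $x$.

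We write $q_*(x)$ for its overlap, and set $\Sigma_{\rm BRST}(f)=S(\nu^x)$ at $f=f(x)=-\phi(\nu^x)/\beta$. Let $f_c=f(x_c)$ and $f_1=f(1)$. Two constants are evaluated at $\nu^{x_c}$:
\begin{align}
D_1&=2\av{\chi^3}-4\av{m^2\chi^2}-\frac{n-1}{nv}\av{\chi^2},\\
D_2&=\frac{1-x_c}{2-x_c}\Big\langle\Big(\frac{\chi h}{v}+(2-x_c)\chi m-\frac{m}{nv}\Big)^2\Big\rangle .
\end{align}

\begin{theorem}
Let $p\ge3$, $\beta>\beta_d$ and $0<q_{\min}<q_*(x_c)$. Then $f(x)$ is strictly decreasing, $D_1>D_2>0$, and the following statements hold for some $\delta>0$.

(i) For $f_1\le f\le f_c$, we have $\Sigma(f)=\Sigma_{\rm BRST}(f)$, and $\nu^x$ dominates. For every $f$, we have $\Sigma(f)\le\ln2+\beta^2/4+\beta f$, with equality at $f_1$.

(ii) For $f_c<f<f_c+\delta$, a BM solution with $t,\ell>0$ dominates and gives $\Sigma(f)$. Let $-\epsilon$ be the value of $\Lambda$ on the continued BRST branch at $f$. Then $\epsilon$ is positive, with a simple zero at $f_c$, and
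\begin{align}
\Sigma(f)-\Sigma_{\rm BRST}(f)&=\frac{(1-x_c)(2-x_c)}{12(D_1-D_2)^2}\,\epsilon^3+O(\epsilon^4),\label{amp1}\\
x_P&=\frac{wD_2}{D_1-D_2}\,\epsilon+O(\epsilon^2),\label{amp2}\\
q-q_{\rm BRST}&=\frac{\epsilon}{w(D_1-D_2)}+O(\epsilon^2).\label{amp3}
\end{align}

(iii) For $f_1\le f<f_c$, the solutions other than nondegenerate local minima have a complexity strictly below $\Sigma(f)$. For $f_c<f<f_c+\delta$, local minima and saddles of index one each have complexity $\Sigma(f)$, and higher saddles have a smaller one.

(iv) Every BM solution, at any $x$ and $\beta$, satisfies $\ell\,x_P>0$. Hence $x_P$ remains positive along any continuation of the branch in (ii) by BM solutions.
\end{theorem}

Below the static transition temperature, $\Sigma_{\rm BRST}(f_1)$ is negative. Part (i) then covers every $f\le f_c$ at which the complexity is nonnegative.

\section{Proof}

\subsection{Counting scheme}

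We first reduce the count to a maximization. This step follows the Kac-Rice method of Refs.~\cite{FMM,BCG}. Put
\begin{gather}
c_0=\av{\chi m^2},\qquad c_1=\av{\chi mh},\qquad c_2=\av{\chi h^2},\qquad k=\frac{q/n-c_1}{c_0},\\
L=v(1-q)-c_2-\frac{(2-y)qv}{n}+k^2c_0. \label{L}
\end{gather}
The quantity $L$ will determine the sign of the isolated eigenvalue found in Ref.~\cite{ABM}.

Since $\av{hm}^2\le q\av{h^2}$ and $\kappa<1$, we have $S+x\phi\le{\rm const}-c\,\KL(\nu\|\gamma_v)$ for $q\ge q_{\min}$, with some $c>0$. The superlevel sets of $S+x\phi$ are therefore weakly compact, and $\av{h^2}$ is bounded on them. On these sets $S$ is upper semicontinuous, while $\phi$ and $L$ are continuous.

\begin{lemma}\label{count}
Suppose that a law $\nu$ of the form (\ref{family}), with $q>q_{\min}$, is the unique maximizer of $S+x\phi$ among stable laws with $q\ge q_{\min}$. Put $f=-\phi(\nu)/\beta$.

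(a) For all $f'$, $\Sigma(f')\le S(\nu)+x\beta(f'-f)$. At $f'=f$, the solutions outside any neighborhood of $\nu$ have complexity below $S(\nu)$.

(b) If $\nu$ is strictly stable, then $\Sigma(f)=S(\nu)$, and solutions with two or more nonpositive Hessian eigenvalues have a smaller complexity. If also $L(\nu)>0$, so do all solutions with a nonpositive eigenvalue. If instead $L(\nu)=0$, minima and saddles of index one each have complexity $S(\nu)$.
\end{lemma}

\begin{pf}
The Hessian of $\beta F_{\rm TAP}$ is
\[
\mathsf M=\mathsf D-\nabla^2U+\frac{2b'(q)}{N}\bbm\bbm^T,\qquad \mathsf D={\rm diag}(1/\chi_i+b).
\]
By the Kac-Rice formula \cite{AW}, the mean number of solutions in a Borel set is the integral over that set of a product of two factors. One is the density of $\nabla U$ at $g=h+bm$. The other is the conditional mean of $|\det\mathsf M|$ given $\nabla U=g$.

\emph{Repeated indices.} Add to $U$ an independent field $U'$, made of the monomials with a repeated index, so that $U+U'$ has covariance $N\xi(\bbm\cdot\bbm'/N)$. Because $|m_i|\le1$, a coincidence of indices costs a factor of $N$ in each variance. Thus ${\rm Cov}(\nabla U')$ and $\overline{(\nabla^2U')^2}$ have operator norm $O(1/N)$. In mean, $\nabla^2U'$ therefore has Frobenius norm $O(1)$ and, by the matrix Gaussian series inequality \cite{Tropp}, operator norm $o(1)$.

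Viewed as vectors with the Frobenius norm, all these Hessians have covariance $O(1/N)$. The regressions of the Hessian on the gradient for $U$ and for $U+U'$ thus differ by $O(1/N)$. Replacing $U$ by $U+U'$ changes the logarithm of the density by $O(1+\av{h^2})$. It changes the conditional Hessian by a matrix of Frobenius norm $O(1+\av{h^2}^{1/2})$, whose operator norm is $o(1)$ when $\av{h^2}$ is bounded. The estimates below tolerate these errors, so we make the replacement.

The gradient now has covariance $v\mathsf I+w\bbm\bbm^T/N$. Conditionally, $\nabla^2U\,\bbm=ng$. On $\bbm^\perp$, the matrix $\mathsf M$ is distributed as the compression of $\mathsf D-\mathsf W$, where $\mathsf W$ is a Gaussian orthogonal matrix with off-diagonal variance $w/N$.

\emph{Determinant.} The spectrum of $\mathsf D-\mathsf W$ is described by Pastur's equation
\[
G=\av{(1/\chi+b-z-wG)^{-1}},
\]
with an error that is uniform in $\mathsf D$ at fixed ${\rm Im}\,z>0$. The corresponding density is at most $1/(\pi\sqrt w)$ \cite{Pastur,Biane}. For real $z$ below its support, $G$ is the smallest positive root. The logarithmic potential there is $\av{\ln(1/\chi+b-z-wG)}+wG^2/2$, as differentiation in $z$ shows.

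At $z=0$, the value $G=1-q$ is a root, and it is the smallest one exactly when $\Lambda\ge0$. The potential is then $w(1-q)^2/2-\av{\ln\chi}$. If $\Lambda>0$, the support lies strictly to the right of zero.

The function $\frac12{\rm Tr}\ln(\mathsf M^2+\tau^2)$ bounds $\ln|\det\mathsf M|$ and is $O(\sqrt N/\tau)$-Lipschitz in the Frobenius norm. Gaussian concentration, followed by $\tau\to0$, bounds the conditional root mean square of the determinant by
\begin{equation}
\exp\left\{N\left[w(1-q)^2/2-\av{\ln\chi}\right]+o(N)(1+\av{h^2})\right\}. \label{det}
\end{equation}

The density of the gradient is $p^{-1/2}(2\pi v)^{-N/2}\exp[-N(\av{g^2}-\kappa\av{gm}^2/q)/(2v)]$. Multiplying by the main term of (\ref{det}) and using $dm_i=\chi_i\,dh_i$, we obtain
\begin{equation}
e^{N\kappa qvy^2/2}\prod_i\gamma_v(h_i)\,dh_i. \label{weight}
\end{equation}
As $\kappa<1$, large values of $\av{h^2}$ are negligible. On the remaining set we divide the range of $q$ into short intervals and apply Sanov's theorem. This bounds the exponent of a closed set of stable laws by the supremum of $S$ over it. Part (a) follows by compactness.

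\emph{Lowest eigenvalues.} Suppose that $\Lambda>0$ and that the fields are bounded. With probability tending to one, $\mathsf D-\mathsf W$ is uniformly positive, and its inverse agrees with ${\rm diag}(\chi_i)$ up to $o(1)$ between deterministic unit vectors \cite{EKS}. Then $\mathsf M$ is uniformly positive on $\bbm^\perp$. We have
\[
(\mathsf M\bbm)_i=m_i/\chi_i+\zeta_i,\qquad \zeta=-nh+[(n-1)b-2nv]m .
\]
The Schur complement in the direction of $\bbm$ is therefore, up to $o(1)$,
\[
\frac1q\left[-\av{m\zeta}-\av{\chi\zeta^2}+\frac{(q+\av{\chi m\zeta})^2}{c_0}\right]=\frac{n^2L}{q}.
\]
If $L\ne0$, all eigenvalues thus stay away from zero and the bound (\ref{det}) is attained. The index is zero for $L>0$ and one for $L<0$.

Approximate $\nu$ by strictly stable laws of compact support with $L\neq0$, in such a way that $S$ and $\phi$ converge. If $L(\nu)=0$, either sign can be arranged. Indeed, the functions $1$, $m^2$, $hm$, $\chi m^2$, $\chi mh$ and $\chi h^2$ are linearly independent, so $c_2$ can be varied alone. Changing the measure in (\ref{weight}) to the product of an approximating law gives all the lower bounds in (b).

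For the upper bounds, it suffices by (a) to consider laws near $\nu$ with $\av{h^2}$ bounded. Cap $1/\chi_i$ at a large constant. This lowers $\mathsf M$, and it changes $G$ and the limiting Schur complement by arbitrarily little. Hence the second eigenvalue has a median bounded below by a positive constant, and so does the first if $L(\nu)>0$. By Gaussian concentration, such an eigenvalue is nonpositive with probability at most $e^{-cN}$. The Cauchy-Schwarz inequality and (\ref{det}) complete the proof.
\end{pf}

\subsection{The BRST branch}\label{branch}

Two elementary facts are used repeatedly. First, integration by parts under a law of the form (\ref{family}) gives
\begin{equation}
\av{\psi h}/v=\av{\psi'}+(x+t)\av{\psi m}+\av{\psi\chi(th+\ell m)}. \label{ibp}
\end{equation}
Second, tilting a law by an increasing function of $|h|$ lowers the mean of every decreasing function of $|h|$.

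We write $\wav{\psi}=\av{m^2\psi}/\av{m^2}$ and $a=\chi h/m=2h/\sinh2h$. The function $a$ decreases in $|h|$, and
\begin{equation}
\wav{a+k\chi}=1/n. \label{kdef}
\end{equation}
A subscript $0$ on an average refers to $t=\ell=0$, with $x$ and $v$ as free parameters. Put $q_0(x,v)=\av{m^2}_0$. Equation (\ref{ibp}) with $\psi=\chi m$ gives
\begin{equation}
R(x,v):=\frac{v\av{\chi^2}_0}{q_0}=\wav{a+(2-x)v\chi}_0 . \label{R}
\end{equation}
For a BRST solution, $x_P=1-nR$.

\begin{lemma}\label{gardner}
If $x\le0$, then $nR>1$ for all $v$. If $0<x\le1$, then $nR-1$ changes sign once, from positive to negative, at a point $v_G(x)$ where $\partial_vR<0$. Moreover, $v_G$ is decreasing and
\begin{equation}
x\,v_G(x)>\min(n-1,\,9/4). \label{vG}
\end{equation}
\end{lemma}

\begin{pf}
Equation (\ref{ibp}) with $\psi=m^2/h$ gives
\[
\frac{q_0}{v}(1-nR)=\Big\langle\frac{m^3}{h}(x-\Gamma)\Big\rangle_0,\qquad
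\Gamma=\frac{(1-a)^2+(n-1)a^2}{mh}.
\]
This settles the case $x\le0$.

We claim that $\Gamma$ decreases strictly from $\infty$ to $0$ on $h>0$. It suffices to treat $n=2$. With $s=2h$ and $j=s\coth s-1$, the inequality $\Gamma'<0$ reads
\[
(2-4a)aj<1-a+2a^3 .
\]
For $s\le3.8$, it follows from $j<2.9$ and $(2-4a)a\le(6-4\sqrt2)(1-a)$. For $s\ge3.8$, we have $aj\le s(s-0.99)/\sinh s$. This bound is decreasing and is below $1/2$ at $s=3.8$, so the inequality holds again.

Let $\Gamma(h_0)=x$. The quantity $1-nR$ has the sign of
\[
\int e^{-(h^2-h_0^2)/(2v)}\cosh^x\!h\;\frac{m^3}{h}(x-\Gamma)\,dh .
\]
This integral has a positive derivative in $v$, is negative for small $v$, and is positive for large $v$. This gives $v_G$. Since $\partial_xR<0$ by tilting, $v_G$ is decreasing.

Finally, put $Z_s=\int\gamma_v\cosh^sh\,dh$. Then $nR>1$ is equivalent to $nvZ_{x-4}+Z_{x-2}>Z_x$. Jensen's inequality gives $Z_x\le e^{xv/2}$, and $\cosh h\le e^{h^2/2}$ gives $Z_{-s}\ge(1+sv)^{-1/2}$. Let $c=\min(n-1,9/4)$ and $v=c/x\ge c$. It suffices that
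\[
\frac{nv}{\sqrt{4v+1-c}}+\frac1{\sqrt{2v+1-c}}>e^{c/2}.
\]
The left side increases on $v\ge c$. At $v=c$ it exceeds $1.70$, $2.84$ and $3.78$ for $n=2$, $n=3$ and $n\ge4$, respectively. The right side is below $1.65$, $2.72$ and $3.09$ in these cases.
\end{pf}

The condition $\ell(q,0)=0$ is $q=q_0(x,v)$, or
\[
A(x,v):=v/q_0^n=p\beta^2/2 .
\]
Equations (\ref{dt}) and (\ref{dq}) below show that its solutions are stationary, so they are exactly the BRST solutions. The heat equation for $\gamma_v$ gives
\[
\partial_vq_0=\av{\chi^2}_0-(1-x)\left[2\av{\chi m^2}_0+\tfrac x2{\rm Var}_0(m^2)\right].
\]
Hence $v\,\partial_v\ln A\ge1-nR$ for $0<x\le1$, with equality exactly when $x=1$. Also $\partial_xA<0$ and $A\ge v$.

Thus $A(x,\cdot)$ increases strictly to infinity on $[v_G,\infty)$. The value $A(x,v_G(x))$ decreases strictly from infinity to $\min_vA(1,v)=p\beta_d^2/2$ as $x$ goes from $0$ to $1$. This proves the existence and uniqueness of $x_c$ and of the branch $\nu^x$. Since $\partial_vA>0$ at $x_c$, the function $v_*(x)=\xi'(q_*(x))$ is analytic and increasing near $x_c$. Lemma \ref{gardner} then shows that $\Lambda_*(x)=\Lambda(\nu^x)$ has a positive derivative at $x_c$.

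\begin{lemma}\label{stab}
Let $\nu$ have an even density with $(\ln\nu)'\le m$ for $h>0$, and let $v\ge2(n-1)/n$. Then $\nu$ is stable if $\Lambda\ge0$, and strictly stable if $\Lambda>0$.
\end{lemma}

\begin{pf}
The function $\rho=\nu/\cosh$ is even and unimodal, and so is $\rho*\cosh^{-3}$. Hence $e^{r/2}\av{\chi^2}_{\nu_r}=\int\gamma_r\,(\rho*\cosh^{-3})\,dh$ is nonincreasing in $r$. On the other hand, $\xi''(q_r)=w(1+r/v)^{(n-1)/n}\le we^{r/2}$. Therefore $\xi''(q_r)\av{\chi^2}_{\nu_r}\le1-x_P$.
\end{pf}

By (\ref{vG}), $\nu^x$ is stable for $x_c\le x\le1$, and strictly stable for $x>x_c$.

\subsection{Identities for the isolated eigenvalue}

Differentiating (\ref{K}) and using (\ref{ibp}) with $\psi=m$, we find
\begin{equation}
\partial_t\Phi=vc_0(\ell-kt). \label{dt}
\end{equation}

\begin{lemma}\label{ident}
Suppose that $\ell=kt$. Put $\sigma=\chi h+k\chi m-m/n$ and
\[
Y=q/n^2-\av{\chi^2h^2}+k\left(c_0-\av{\chi^2hm}\right).
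\]
Then
\begin{align}
\partial_q\Phi&=-\frac{w}{2v}\,tL,\label{dq}\\
L/v&=kc_0\left(k/v-2+x\right)+tY,\label{id1}\\
L/v&=k\Lambda-t\av{\sigma^2}.\label{id2}
\end{align}
\end{lemma}

\begin{pf}
Here $y=x+t/\kappa$. From (\ref{K}) and (\ref{gibbs}), with $d(qv)/dv=q/\kappa$,
\[
\frac2w\partial_q\Phi=\frac{\av{h^2}}{v^2}-\frac1v-2t+2(1-x)(y-x)q-(y-x)^2q-x(1-q)-x^2q-\frac\ell w .
\]
By (\ref{ibp}) with $\psi=h$, the first two terms equal $(y-t/n)(1-q+yq)+(tc_2+\ell c_1)/v$. Collecting terms gives
\[
\frac2w\partial_q\Phi=t\left[\frac{c_2}v-(1-q)+\frac{(2-y)q}n\right]-\frac{\ell kc_0}{v}=-\frac{tL}{v}.
\]

Equation (\ref{ibp}) now reads $\av{\psi h}/v=\av{\psi'}+y\av{\psi m}+t\av{\psi\sigma}$. Taking $\psi=\chi h$ and $\psi=\chi m$, and using $q/n=c_1+kc_0$, we obtain
\[
L/v=kc_0(k/v-2+y)-t\av{\sigma\chi h},\qquad
\Lambda=c_0(k/v-2+y)+t\av{\sigma\chi m}.
\]
Expanding $\sigma$ in the first relation gives (\ref{id1}). Combining the two relations with $\av{\sigma m}=0$ gives (\ref{id2}).
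\end{pf}

A BM solution has $t\ne0$, so $L=0$. This is the zero mode of Refs.~\cite{ABM,PR,CLR}. Equation (\ref{id2}) then gives $\ell\Lambda=t^2\av{\sigma^2}>0$, which proves part (iv) of the theorem.

We need two inequalities for laws of the form (\ref{family}) with $0<x\le1$.

\begin{lemma}\label{ineq}
(a) If $t>0$ and $\av{m^2}\ge q_0(x,v)$, then $\wav a\le\wav a_0$.

(b) If $t,\ell\ge0$ and $k\ge v>\min(n-1,9/4)$, then $Y>0$.
\end{lemma}

\begin{pf}
(a) Lower $\ell$ until $\av{m^2}=q_0$, which can only raise $\wav a$. In the variable $z=m^2$, the function $hm=\sum_{j\ge1}z^j/(2j-1)$ is strictly convex, and $\chi hm=(1-z)hm$ is concave. The new law and the law with $t=\ell=0$ have the same mean of $z$ and a strictly convex logarithmic density ratio. Their difference therefore has the sign pattern $(+,-,+)$. Subtracting from $\chi hm$ its chord through the two crossing points shows that $\av{\chi hm}\le\av{\chi hm}_0$.

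(b) Let $\alpha_1=\av{\chi^2h^2}/c_0$ and $\alpha_2=\av{\chi^2hm}/c_0$. These are the means of $h^2/\sinh^2h$ and of $a$ under the weight $\chi m^2\nu$. Both functions are decreasing and at most one. We have
\[
Y/c_0=(c_1/c_0+k)/n+k(1-\alpha_2)-\alpha_1 .
\]
For $n\le3$ this is positive, because $c_1\ge c_0$ and $k>n-1$.

For $n\ge4$, it suffices to show that $\alpha_1/v+\alpha_2\le1$. By tilting, we may replace $\nu$ by $\gamma_v$. Integration by parts with $\psi=\chi^2h$ and $\psi=\chi m$ then gives $\alpha_1+4v\alpha_2=c_1/c_0+2v$. The ratio $c_1/c_0$ is a weighted mean of the increasing function $h/m$, so it is at most its value $3/2$ for Lebesgue measure. Hence
\[
\frac{\alpha_1}v+\alpha_2\le\frac12+\frac{3/2+3\alpha_1}{4v}\le\frac12+\frac9{8v}<1 .
\]
\end{pf}

\subsection{Competitors of large self-overlap}

\begin{lemma}\label{large}
For $x_c\le x\le1$, the law $\nu^x$ is the unique maximizer of $S+x\phi$ among all laws with $q\ge q_*(x)$, whether stable or not.
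\end{lemma}

\begin{pf}
A maximizer exists by compactness. It has the form $\nu_{q,t}$ with $\ell=kt$. By (\ref{dq}), it satisfies $tL\ge0$, with equality if $q>q_*$. Since $A(x,\cdot)$ is increasing, $q\ge q_0(x,v)$, with equality exactly when $q=q_*$.

Suppose that $t<0$. Then $q\ge q_0$ forces $\ell>0$, so $k<0$ and $c_1>q/n$. The Cauchy-Schwarz inequality gives $\av{\chi^2h^2}\ge c_1^2/q>q/n^2$. Since also $\av{\chi^2hm}\le c_0$, we have $Y<0$. Both terms of (\ref{id1}) are then positive, which contradicts $tL\ge0$.

Suppose that $t>0$. As $v\ge v_G$, we have $R\le1/n$. Lemma \ref{ineq}(a) and (\ref{R}) give $\wav a<1/n$, so $k>0$ by (\ref{kdef}), and $\ell>0$. The law is thus a strictly increasing tilt of the one with $t=\ell=0$. This gives $q>q_0$, so that $q>q_*$ and $L=0$. It also gives
\[
\wav{a+(2-x)v\chi}<R\le1/n=\wav{a+k\chi},
\]
so that $k>(2-x)v\ge v$. By Lemma \ref{ineq}(b), both terms of (\ref{id1}) are again positive, which contradicts $L=0$.

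Hence $t=\ell=0$ and $q=q_*$.
\end{pf}

\subsection{Competitors of small self-overlap}

For $x\le1$, Eq.~(\ref{R}) implies $\av{\chi^2}_0\ge\av{\chi m^2}_0$, and hence $\av{\chi^2}_0\ge(1-q_0)/2$. Together with $nR\le1$ and $v_*>1$, this gives
\begin{equation}
\frac{q_*}{n}>\frac{v_*}{v_*+1}(1-q_*) \label{margin}
\end{equation}
for $x_c\le x\le1$. By continuity, (\ref{margin}) also holds slightly below $x_c$. The next two lemmas apply throughout this larger range.

\begin{lemma}\label{fixed}
The maximum of $K(\nu,q_*,t)$ over all real $t$ and all laws with $\av{m^2}\le q_*$ is attained only at $t=0$, $\nu=\nu^x$.
\end{lemma}

\begin{pf}
Here $v=v_*$. For $t\le0$ we drop the constraint, so the optimal law is (\ref{family}) with $\ell=0$. Its overlap $q'$ is at most $q_*$. Equation (\ref{ibp}) with $\psi=\chi h$ gives
\[
1-q'\ge c_1+c_2/v\ge c_1(1+1/v).
\]
By (\ref{margin}), $q'+c_1<q_*/\kappa$. The derivative of the optimal value with respect to $t$ is
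\[
v\left[(1-x)(q_*-q')+t(q'+c_1-q_*/\kappa)\right],
\]
which is positive for $t<0$. At $t=0$, the same bound shows that $\wav a_0<1/n$.

For $t>0$ we have $\ell(q_*,t)<0$. By (\ref{gibbs}), $K(\nu,q_*,t)\le\Phi(q_*,t)$ whenever $\av{m^2}\le q_*$. Lemma \ref{ineq}(a) gives $k>0$, and so $\partial_t\Phi<0$ by (\ref{dt}).
\end{pf}

\begin{lemma}\label{small}
Let $\Psi(x)$ be the maximum of $S+x\phi$ over all laws with $q\ge q_*(x)$. If $\nu$ is stable and $0<q<q_*$, then $S(\nu)+x\phi(\nu)\le\Psi(x)$. Equality requires $\nu_r$ to be one of the maximizers for some $r>0$.
\end{lemma}

\begin{pf}
We may assume that $\KL(\nu\|\gamma_v)$ is finite. Put $v_r=v+r$ and $\hat K(r)=\max_tK(\nu_r,q_r,t)$, so that $\hat K(0)=S(\nu)+x\phi(\nu)$.

By It\^o's formula, $c=\av{hm}_{\nu_r}-v_r$ is constant, and $\av{\ln\cosh h}_{\nu_r}$ has derivative $(1+\av{m^2}_{\nu_r})/2$. The density $\pi_r=e^{-v_r/2}\cosh h\;\gamma_{v_r}$ also evolves by (\ref{flow}). Up to a constant,
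\begin{align*}
\hat K(r)={}&-\KL(\nu_r\|\pi_r)-(1-x)\av{\ln\cosh h}_{\nu_r}+\frac{v_r}2\\
&+\frac{\kappa[c+(1-x)q_rv_r]^2}{2q_rv_r}+xC(q_r)-\frac{\kappa x^2q_rv_r}{2}.
\end{align*}

Let $s=\partial_h\ln(\nu_r/\pi_r)$. Integration by parts gives $\av{sm}_{\nu_r}=c/v_r$. De Bruijn's identity and the Cauchy-Schwarz inequality then give
\[
-\frac{d}{dr}\KL(\nu_r\|\pi_r)=\frac12\av{s^2}_{\nu_r}\ge\frac{c^2}{2v_r^2\av{m^2}_{\nu_r}} .
\]
Using $d(q_rv_r)/dr=q_r/\kappa$ and $dC(q_r)/dr=-(1-q_r)/2$, we obtain
\[
\hat K'(r)\ge\frac{c^2}{2v_r^2}\left(\frac1{\av{m^2}_{\nu_r}}-\frac1{q_r}\right)+\frac{1-x}2e(r)
\ge\left(\frac{c^2}{2q_r^2v_r^2}+\frac{1-x}2\right)e(r).
\]
The coefficient of $e(r)$ is nonnegative and nonincreasing. Integrating by parts and using (\ref{stable}), we conclude that $\hat K(r)\ge\hat K(0)$ for every $r$.

Let $r_*=v_*-v$. If $e(r_*)\ge0$, Lemma \ref{fixed} gives $\hat K(r_*)\le\Phi(q_*,0)\le\Psi(x)$. If $e(r_*)<0$, then $e$ vanishes at some later time $r$, because $e>0$ when $q_r=1$. At that time $\nu_r$ has overlap $q_r>q_*$, and $\hat K(r)=S(\nu_r)+x\phi(\nu_r)\le\Psi(x)$. The statement on equality follows in both cases.
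\end{pf}

We can now prove part (i). For $r>0$, the function $\nu_r/\cosh$ is a Gaussian convolution and so extends to an entire function. The function $\nu^x/\cosh$ has no such extension if $x<1$. If $x=1$, the equality $\nu_r=\nu^1$ forces $\nu\propto\gamma_v\cosh h$. This would be a second BRST solution with $x=1$ and $\Lambda\ge0$, which is impossible. Thus equality never occurs in Lemma \ref{small}, and $\nu^x$ is the unique maximizer among stable laws for $x_c\le x\le1$.

Distinct values of $x$ have distinct unique maximizers, so $\phi(\nu^x)$ is strictly increasing. Lemma \ref{count} gives part (i), where the lower bound at $f_c$ follows by letting $x\downarrow x_c$. The linear bound is the case $x=1$, since $\Psi(1)=\ln2+\xi(1)/2$. For $x>x_c$, Eq.~(\ref{id2}) gives $L=vk\Lambda>0$, which proves the first half of part (iii).

\subsection{The transition}

Let $x$ be slightly below $x_c$. By compactness and Lemma \ref{large}, the maximizers that define $\Psi(x)$ tend to $\nu^{x_c}$ as $x\uparrow x_c$. A local analysis therefore suffices.

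At $(q_*,0)$ we have $\partial_t\ell<0$ and $k>0$, so $\partial_t^2\Phi<0$. Near this point, the set $\ell=kt$ is thus an analytic curve, which we parametrize by $r=v-v_*(x)$. At $x=x_c$ its tangent is the direction of the flow (\ref{flow}). Indeed, the Fokker-Planck equation started from $\nu^x$ gives
\[
\partial_r\ln\nu_r\big|_{r=0}=\frac{h^2}{2v^2}+\frac{1-x}{v}hm+\frac{(1-x)(2-x)}2m^2+{\rm const}.
\]
This is the variation of (\ref{family}) with
\[
dv=dr,\qquad dt=(1-x)\,dr/v,\qquad d\ell=(1-x)(2-x)\,dr .
\]
At $x_c$ it preserves both constraints to first order, because $k=(2-x)v$ and $e'(0)=\Lambda=0$. It\^o's formula now shows that $d\Lambda/dr=D_1$ along the curve. Equation (\ref{id2}) becomes
\begin{equation}
L=(2-x_c)v^2\left[\Lambda_*(x)+(D_1-D_2)r\right]+O\left(r^2+(x-x_c)^2\right). \label{linear}
\end{equation}

Clearly $D_2>0$. To find the sign of $D_1-D_2$, we use the other identity (\ref{id1}) at $x=x_c$. By (\ref{kdef}),
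\[
k-(2-x)v=\frac{1/n-\wav{a+(2-x)v\chi}}{\wav\chi}.
\]
The numerator vanishes at $r=0$. Its partial derivative in $v$ is positive by Lemma \ref{gardner}, and those in $t$ and $\ell$ are positive by tilting. All three parameters increase with $r$, and $Y>0$ by Lemma \ref{ineq}(b). Hence $dL/dr>0$, that is, $D_1>D_2$.

Along the curve, $d\Phi/dr=-tL/(2v)$, and $t>0$ for $r>0$. Put $\epsilon=-\Lambda_*(x)>0$. By (\ref{linear}), the maximum over $r\ge0$ is attained only at the zero of $L$, which is analytic in $x$:
\[
r=\frac{\epsilon}{D_1-D_2}+O(\epsilon^2).
\]
This is a BM solution with $t,\ell>0$. To first order, it has $\Lambda=-\epsilon+D_1r$ and $q-q_*=r/w$. Write $\Psi_0(x)=\Phi(q_*(x),0)$. Integrating $d\Phi/dr$ gives
\begin{equation}
\Psi(x)-\Psi_0(x)=\frac{(1-x_c)(2-x_c)}{12(D_1-D_2)^2}\,\epsilon^3+O(\epsilon^4). \label{gain}
\end{equation}

Because $x_c<1$, this solution satisfies $(\ln\nu)'\le(x+2t+\ell)m\le m$ for $h>0$. It is therefore strictly stable by Lemma \ref{stab}. Its density divided by $\cosh h$ is not entire, so Lemma \ref{small} shows that it is the unique maximizer among stable laws. Lemma \ref{count} applies with $L=0$.

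It remains to pass from $x$ to $f$. On each branch, $\phi$ is the derivative of the stationary value with respect to $x$. We need $\Psi_0''(x_c)>0$. For $x\downarrow x_c$,
\[
S(\nu^x)+x_c\phi(\nu^x)=\Psi_0(x_c)-\tfrac12\Psi_0''(x_c)(x-x_c)^2+O\left((x-x_c)^3\right).
\]
By (\ref{gibbs}) and Lemma \ref{large}, the left side is at most $\Psi_0(x_c)-\KL(\nu^x\|\nu_{q,t})$. Here $\nu_{q,t}$ is formed with the parameter $x_c$, with $q=q_*(x)$ and $t=\kappa(x-x_c)$. The coefficients of $\ln\cosh h$ in the two laws differ by $x-x_c$. Since $1$, $\ln\cosh h$, $hm$ and $m^2$ are linearly independent, the relative entropy is at least a positive constant times $(x-x_c)^2$. Hence $\Psi_0''(x_c)>0$.

Both branches therefore cover an interval to the right of $f_c$, and $\epsilon$ has a simple zero as a function of $f$. By (\ref{gain}), their values of $x$ at the same $f$ differ by $O(\epsilon^2)$. The Legendre transform of (\ref{gain}) gives (\ref{amp1}), and the first-order expressions for $\Lambda$ and $q$ give (\ref{amp2}) and (\ref{amp3}). This completes the proof of parts (ii) and (iii).

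\subsection{Comparison with numerical results}\label{comparison}

The case of Ref.~\cite{TTK}, $p=3$ and $\beta=2$, is covered by the theorem. Indeed, $1-q_0(1,v)=Z_{-1}/Z_1\le e^{-v/2}$ gives $A(1,2)<6=p\beta^2/2$, so that $\beta>\beta_d$. That paper quotes $f_c=-0.800\ldots$ and places the zero of the complexity at $f=-0.823\ldots$, where $x=0.710\ldots$. Part (i) establishes the BRST complexity on the whole interval between these two values.

The dip of $x_P$ observed there corresponds to an exact corner at $f_c$, whose ratio of right to left slopes is $-D_2/(D_1-D_2)$. The self-overlap has a corner as well. In contrast, the two complexities separate only at third order. This accounts for the transition being visible in the order parameters but not in the complexity.

The search in Ref.~\cite{TTK} found only minima, and it was justified by the expectation that minima and saddles are paired. Part (iii) shows that minima do carry the full complexity of stable solutions on both sides of $f_c$. Below $f_c$, however, stable saddles are exponentially rarer than minima in the annealed count, so no such pairing holds there.

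Finally, condition (\ref{stable}) cannot simply be replaced by $x_P\ge0$. Take $\nu=\gamma_s$ with $s\to0$, and choose $\beta$ so that $x_P\to0^+$. Then $q\sim s$, $v\sim s/n$ and $\beta\to\infty$, while
\[
S(\nu)\to\frac12\ln(p-1)-\frac{p-2}{p}>0,\qquad \phi(\nu)-\ln2-\frac{\beta^2}4\to0 .
\]
Apart from membership in the counted class, the lower bound in Lemma \ref{count} uses only $\Lambda>0$. At low temperatures, there are thus on average exponentially many weakly magnetized solutions with $x_P>0$ near the paramagnetic free energy. They violate the linear bound in part (i).

\section{Summary}

We have proved that the annealed complexity of the stable TAP solutions of the $p$-body Ising spin glass undergoes a BRST SUSY breaking transition, for every $p\ge3$ and every temperature below the dynamical one. The SUSY solution is exact from $f_1$ up to the free energy $f_c$ at which its Plefka parameter vanishes. The BM solution then takes over through a third-order transition with the amplitudes (\ref{amp1})--(\ref{amp3}), and saddles of index one acquire the same complexity as minima. This establishes the transition predicted in Ref.~\cite{CLR} and observed qualitatively in Ref.~\cite{TTK}.

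Dominance of the BM solution has been shown only on an interval above $f_c$. Farther up, $x_P$ stays positive on that branch, but the stronger condition (\ref{stable}) may become active. That regime and the quenched complexity are not treated here.

\begin{thebibliography}{99}
\bibitem{TAP} D. J. Thouless, P. W. Anderson and R. G. Palmer, Philos. Mag. \textbf{35}, 593 (1977).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C \textbf{13}, L469 (1980).
\bibitem{Rieger} H. Rieger, Phys. Rev. B \textbf{46}, 14655 (1992).
\bibitem{CGPM} A. Cavagna, I. Giardina, G. Parisi and M. M\'ezard, J. Phys. A \textbf{36}, 1175 (2003).
\bibitem{ABM} T. Aspelmeier, A. J. Bray and M. A. Moore, Phys. Rev. Lett. \textbf{92}, 087203 (2004).
\bibitem{PR} G. Parisi and T. Rizzo, J. Phys. A \textbf{37}, 7979 (2004).
\bibitem{CLR} A. Crisanti, L. Leuzzi and T. Rizzo, Phys. Rev. B \textbf{71}, 094202 (2005).
\bibitem{MRT} A. Montanari and F. Ricci-Tersenghi, Eur. Phys. J. B \textbf{33}, 339 (2003).
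\bibitem{TTK} Y. Tonosaki, K. Takeda and Y. Kabashima, arXiv:cond-mat/0610171.
\bibitem{FMM} Z. Fan, S. Mei and A. Montanari, Ann. Probab. \textbf{49}, 1 (2021).
\bibitem{BCG} D. Belius, F. Concetti and G. Genovese, arXiv:2401.08529.
\bibitem{Bou1} J. Boursier, arXiv:2604.20660.
\bibitem{Bou2} J. Boursier, arXiv:2607.29330.
\bibitem{Zhou} Y. Zhou, arXiv:2608.06523.
\bibitem{CPS} W.-K. Chen, D. Panchenko and E. Subag, \emph{The generalized TAP free energy}, arXiv:1812.05066.
\bibitem{Eldan} R. Eldan, Geom. Funct. Anal. \textbf{23}, 532 (2013).
\bibitem{Plefka} T. Plefka, J. Phys. A \textbf{15}, 1971 (1982).
\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), Chap. 6.
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{Pastur} L. A. Pastur, Theor. Math. Phys. \textbf{10}, 67 (1972).
\bibitem{Biane} P. Biane, Indiana Univ. Math. J. \textbf{46}, 705 (1997).
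\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger and D. Schr\"oder, Forum Math. Sigma \textbf{7}, e8 (2019), Sec. 2.
\end{thebibliography}

\end{document}
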